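\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\B}{\mathbb B}
\newcommand{\E}[1][p]{\mathcal E_{#1}}
\newcommand{\W}[1][\Omega]{W^{1,p}_0(#1)}
\newcommand{\la}[1][\Omega]{\lambda^{\mathcal A}_{1,p}(#1)}
\newcommand{\lc}[1][\Omega]{\lambda_{1,p}(#1)}
\newcommand{\F}{\mathcal F_p}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A short proof of the affine Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35P30; Secondary 52A40, 46E35}
\keywords{Faber--Krahn inequality, affine energy, level sets, centroid body}

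\begin{abstract}
Haddad, Jim\'enez and Montenegro proved that ellipsoids are the only minimizers of the first affine eigenvalue $\la$ among bounded open sets of given volume. We give a short proof of this theorem for every $p\ge1$. It rests on one estimate, which bounds the affine energy of a function from below in terms of the isoperimetric ratios of its level sets. Both the inequality and its equality cases are read off from that estimate. We use no P\'olya--Szeg\H{o} principle, no theorem of Brothers--Ziemer type and no differential equation, and we do not assume the classical Faber--Krahn theorem or any affine isoperimetric inequality. The affine Poincar\'e inequality, the compactness of the affine ball and the existence of minimizers are obtained on the way, without the Blaschke--Santal\'o inequality.
\end{abstract}

\maketitle

\section{Introduction}

The best constant in a functional inequality often reflects the shape of the underlying domain. A basic example is the Poincar\'e inequality on a bounded open set $\Omega\subset\Rn$, whose best constant is
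\[
\lc=\inf_{f\in\W\setminus\{0\}}\frac{\|\nabla f\|_p^p}{\|f\|_p^p}.
\]
Throughout, $n\ge2$, $p\ge1$, the set $\Omega$ is non-empty, and functions on $\Omega$ are extended by zero. Let $\Omega^*$ be the centered open ball with the volume of $\Omega$. Rayleigh conjectured, and Faber \cite{Faber} and Krahn \cite{Krahn} proved, that $\lambda_{1,2}(\Omega)\ge\lambda_{1,2}(\Omega^*)$. The same holds for every $p$, and balls are essentially the only extremal sets \cite{AFT,FMP}. The usual proof combines the P\'olya--Szeg\H{o} principle with the analysis of its equality cases by Brothers and Ziemer \cite{BZ}.

Zhang \cite{Zhang} and Lutwak, Yang and Zhang \cite{LYZ02} discovered that the gradient norm in the sharp Sobolev inequality can be replaced by the smaller, affine invariant quantity
\begin{equation}\label{def_energy}
\E f=a^{-1/p}\left(\frac1{n\omega_n}\int_{\Sph}\|\nabla_\xi f\|_p^{-n}\,d\xi\right)^{-1/n}.
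\end{equation}
Here $\nabla_\xi f=\langle\nabla f,\xi\rangle$, the number $\omega_n$ is the volume of the unit ball $\B$, and $a=\frac1{n\omega_n}\int_{\Sph}|\xi_1|^p\,d\xi$. Haddad, Jim\'enez and Montenegro \cite{HJM} introduced the corresponding first affine eigenvalue
\[
\la=\inf_{f\in\W\setminus\{0\}}\frac{\E^pf}{\|f\|_p^p}
\]
and answered, among others, the following questions.

\begin{itemize}
\item[(A)] Does $\E f$ control $f$ in $L^p(\Omega)$, and is the control compact?
\item[(B)] Does the infimum have a minimizer?
\item[(C)] Which sets of a given volume make $\la$ smallest?
\end{itemize}

We give simpler proofs of their answers. The first two are preparatory.

\begin{theorem}\label{thm_poincare}
Let $\Omega\subset\Rn$ be a bounded open set of diameter $d$ and let $p\ge1$. Then $\la\ge 2^p/(a\,d^p)$. The set $\{f\in\W:\E f\le1\}$ is relatively compact in $L^p(\Omega)$, although it is unbounded in $\W$.
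\end{theorem}

\begin{theorem}\label{thm_existence}
Let $\Omega\subset\Rn$ be a bounded open set. If $p>1$, then $\la$ is attained by a non-negative function in $\W$. If $p=1$, there is a non-negative $f\in\BV(\Rn)$, vanishing outside $\Omega$, with $\|f\|_1=1$ and $\E[1]f\le\lambda^{\mathcal A}_{1,1}(\Omega)$.
\end{theorem}

The answer to (C) is the affine Faber--Krahn inequality \cite[Theorem 5]{HJM}, our main subject.

\begin{theorem}\label{thm_FK}
Let $p\ge1$, let $\Omega\subset\Rn$ be a bounded open set, and let $\mathbb E$ be an open ellipsoid of the same volume. Then
\begin{equation}\label{ineq_FK}
\la\ge\la[\mathbb E]=\lc[\Omega^*].
\end{equation}
Equality holds if and only if there is an open ellipsoid $E\supseteq\Omega$ with
\begin{equation}\label{eq_equality}
\vol(E\setminus\Omega)=0\qquad\text{and}\qquad\W=\W[E].
\end{equation}
In particular, if $p>n$, or if $\Omega$ is the interior of its closure, equality holds if and only if $\Omega$ is an ellipsoid.
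\end{theorem}

Condition \eqref{eq_equality} is the precise meaning of ``$\Omega$ is an ellipsoid'' in \cite{HJM}. Exceptional sets must be allowed when $p\le n$, since deleting a point then leaves $\W$ unchanged. For $p>1$ the condition says that $E\setminus\Omega$ has zero $p$-capacity, as in \cite{MS}.

For $p>1$, the proof in \cite{HJM} uses the affine P\'olya--Szeg\H{o} principle \cite{CLYZ}, its equality cases in the form given by Nguyen \cite{Nguyen}, the strict monotonicity of the first eigenfunction of the $p$-Laplacian on a ball, and the equality cases of the classical Faber--Krahn inequality. Nguyen's theorem depends in turn on the $L_p$ Busemann--Petty centroid inequality \cite{LYZ00} and on the anisotropic Brothers--Ziemer theorem \cite{FV}. The case $p=1$ is deduced separately from the sharp affine Sobolev inequality on $\BV$. Extensions were given by Langharst and Roysdon \cite{LR} and by Mar\'in Sola \cite{MS}. The latter work, which treats $p>1$, is the closest to ours. It bypasses the affine P\'olya--Szeg\H{o} principle by passing to an anisotropic eigenvalue problem and combining the Faber--Krahn theory for that problem with the centroid inequality.

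Our proof is the following chain. For $f\ge0$ there is a convex body $K$, depending on $f$, such that
\[
\E^pf=\int h_K(\nabla f)^p\,dx\ \ge\ \lc[B_R]\int\Phi(f)^p\,dx\ \ge\ \lc[\Omega^*]\int f^p\,dx.
\]
Here $B_R$ is the ball with the volume of $\{f>0\}$, and $\Phi'(t)$ is the $K$-perimeter of $\{f>t\}$ divided by the Euclidean perimeter of the ball of equal volume. The first inequality, Proposition \ref{prop_levels}, is proved with an explicit radial test function, and neither the distribution function of $f$ nor its rearrangement is differentiated. The second holds because $\Phi'\ge1$. In the case of equality, $\Phi'=1$, so almost every level set is an ellipsoid, and these ellipsoids exhaust $\Omega$. We never need to know whether they are concentric, which is the delicate point in theorems of Brothers--Ziemer type. Apart from standard compactness theorems, we quote only the coarea formula and the isoperimetric inequality for a norm.

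Several ingredients have earlier sources. The identity at the start of the chain comes from \cite{HJM16}; see also \cite{Nguyen,MS}. The bound $\Phi'\ge1$ needs the centroid inequality for symmetric bodies. Since that inequality carries the affine content of the theorem, we prove it, by an abridged form of the argument of Campi and Gronchi \cite{CG}. Our test function is a version of the pseudo-rearrangement construction of Alvino and Trombetti \cite{AT} and Giarrusso and Nunziante \cite{GN}. In the Euclidean problem, the isoperimetric defects of level sets have been used for stability and uniqueness in \cite{Bhatt,Daners,FMP}. What we add is to keep the isoperimetric ratio inside the radial comparison, which lets one estimate replace the symmetrization and rigidity theorems listed above, and the elementary volume bound of Section \ref{sec_poincare}. The results of \cite{HJM} on the affine $p$-Laplacian are neither used nor reproved.

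The paper is arranged as follows.

\begin{itemize}
\item[Section 2:] Preliminaries on convex geometry. We fix notation, state the two quoted results, and write $\E^pf$ as an anisotropic energy.
\item[Section 3:] The affine Poincar\'e inequality. We bound $\|\nabla f\|_p$ in terms of $\E f$ and prove Theorems \ref{thm_poincare} and \ref{thm_existence}.
\item[Section 4:] The affine Faber--Krahn inequality. We prove the centroid inequality, the level set estimate and Theorem \ref{thm_FK}.
\item[Section 5:] Open problems.
\end{itemize}

\section{Preliminaries on convex geometry}\label{sec_prelim}

By a \emph{body} we mean an origin-symmetric compact convex set $K\subset\Rn$ with non-empty interior. Its support function $h_K(v)=\max_{x\in K}\langle v,x\rangle$ is a norm. We refer to \cite{Schneider} for Steiner symmetrization and Blaschke's selection theorem.

Let $\F$ be the set of non-zero, compactly supported functions in $W^{1,p}(\Rn)$ if $p>1$, and in $\BV(\Rn)$ if $p=1$. For $f\in\BV(\Rn)$ and a seminorm $H$, the symbol $\int H(\nabla f)\,dx$ stands for $\int H(dDf/d|Df|)\,d|Df|$. The $K$-perimeter of a set $A$ of finite perimeter is $P_K(A)=\int h_K(\nabla\chi_A)\,dx$. We use the following classical facts; see \cite{AFP,Maggi}.

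\smallskip
\noindent\emph{The isoperimetric inequality.} If $A$ has finite perimeter and $0<\vol(A)<\infty$, then
\begin{equation}\label{pre_wulff}
P_K(A)\ge n\vol(K)^{1/n}\vol(A)^{1-1/n}.
\end{equation}
If $K$ is an ellipsoid, equality implies that $A$ agrees almost everywhere with a set $x+rK$. (After a linear change of variables, this is the uniqueness of the ball in the Euclidean isoperimetric problem.)

\smallskip
\noindent\emph{The coarea formula.} If $0\le f\in\BV(\Rn)$, then $\{f>t\}$ has finite perimeter for almost every $t>0$, and
\begin{equation}\label{pre_coarea}
\int h_K(\nabla f)\,dx=\int_0^\infty P_K(\{f>t\})\,dt.
\end{equation}
If $0\le f\in W^{1,1}(\Rn)$, applying this to the truncations of $f$ gives, for every Borel function $\phi\ge0$,
\begin{equation}\label{pre_coarea2}
\int_{\{f>0\}}\phi(f)\,h_K(\nabla f)\,dx=\int_0^\infty\phi(t)\,P_K(\{f>t\})\,dt.
\end{equation}

For $f\in\F$, the function $N_f(\xi)=\|\nabla_\xi f\|_p$ is a norm on $\Rn$, because a compactly supported function with a vanishing directional derivative is zero. Let $L_f=\{N_f\le1\}$. In polar coordinates, \eqref{def_energy} reads
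\begin{equation}\label{eq_volume}
\E f=a^{-1/p}\bigl(\omega_n/\vol(L_f)\bigr)^{1/n}.
\end{equation}
Since $L_{f\circ T}=T^{-1}L_f$ when $|\det T|=1$, the number $\la$ is invariant under volume preserving affine maps. By Fubini's theorem,
\begin{equation}\label{eq_mean}
\frac1{n\omega_n}\int_{\Sph}N_f(\xi)^p\,d\xi=a\,\|\nabla f\|_p^p,
\end{equation}
so Jensen's inequality gives $\E f\le\|\nabla f\|_p$. Thus $\la\le\lc$. Also $N_{|f|}=N_f$ for $f\in\W$, so non-negative functions suffice in the definition of $\la$.

The $L_p$ centroid body $\Gamma_pL$ of a body $L$ of volume $\omega_n$ is defined by
\[
h_{\Gamma_pL}(v)^p=\frac1b\int_L|\langle v,\xi\rangle|^p\,d\xi,\qquad
b=\int_\B|\xi_1|^p\,d\xi=\frac{n\omega_na}{n+p}.
\]
We have $\Gamma_p\B=\B$ and $\Gamma_p(TL)=T\,\Gamma_pL$ when $|\det T|=1$. Hence $\Gamma_pL=L$ if $L$ is an ellipsoid.

For $f\in\F$ put $\rho=a^{1/p}\E f$. By \eqref{eq_volume}, the body $\rho L_f$ has volume $\omega_n$. Define $G_f=\Gamma_p(\rho L_f)$. Fubini's theorem and polar coordinates give
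\begin{equation}\label{eq_frozen}
\int h_{G_f}(\nabla f)^p\,dx=\frac1b\int_{\{N_f\le\rho\}}N_f(\xi)^p\,d\xi
=\frac1b\cdot\frac{n\omega_n\rho^p}{n+p}=\E^pf.
\end{equation}

\section{The affine Poincar\'e inequality}\label{sec_poincare}

\subsection{A reverse comparison inequality}

Inequality \eqref{ineq_reverse} below is \cite[Theorem 9]{HJM} with a different explicit constant. There it is derived from the Blaschke--Santal\'o inequality. We simply enclose $L_f$ in a cylinder.

\begin{lemma}\label{lem_reverse}
Let $\Omega$ have diameter $d$ and let $f\in\W\setminus\{0\}$. Then
\begin{equation}\label{ineq_direction}
N_f(\xi)\ge\frac2d\,\|f\|_p\qquad\text{for all }\xi\in\Sph,
\end{equation}
and
\begin{equation}\label{ineq_reverse}
\E^nf\ge\frac{\omega_n}{2\omega_{n-1}}\left(\frac{2\|f\|_p}{a^{1/p}d}\right)^{n-1}\|\nabla f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{ineq_direction} we may assume that $f\in C_0^\infty(\Omega)$. On a line parallel to $\xi$, the function $f$ vanishes outside a segment $I$ of length $d$, and $2|f|\le\int_I|\nabla_\xi f|$. H\"older's inequality gives $2^p\int_I|f|^p\le d^p\int_I|\nabla_\xi f|^p$. Now integrate over all such lines.

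Let $M=N_f(\theta)$ be the maximum of $N_f$ on $\Sph$. By \eqref{eq_mean}, $M\ge a^{1/p}\|\nabla f\|_p$. The ball $M^{-1}\B$ lies in $L_f$ and touches its boundary at $\pm\theta/M$. Supporting hyperplanes of $L_f$ at these points also support the ball, so $L_f$ lies in the slab $|\langle\xi,\theta\rangle|\le1/M$. By \eqref{ineq_direction}, it also lies in the centered ball of radius $d/(2\|f\|_p)$. Therefore
\[
\vol(L_f)\le\frac2M\,\omega_{n-1}\left(\frac d{2\|f\|_p}\right)^{n-1},
\]
and \eqref{ineq_reverse} follows from \eqref{eq_volume}.
\end{proof}

\subsection{Proof of Theorems \ref{thm_poincare} and \ref{thm_existence}}

\begin{proof}[Proof of Theorem \ref{thm_poincare}]
Inserting \eqref{ineq_direction} in \eqref{def_energy} gives the bound on $\la$. Suppose $\E f_k\le1$. Either a subsequence tends to zero in $L^p(\Omega)$, or $\|f_k\|_p$ is bounded away from zero. In the second case $\|\nabla f_k\|_p$ is bounded by \eqref{ineq_reverse}, and the Rellich--Kondrachov theorem applies.

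For the last assertion, take a non-zero smooth $\varphi$ supported in a ball contained in $\Omega$, which we may assume is centered at the origin. Let $\varphi_k(x)=\varphi(kx_1,x_2,\dots,x_n)$ for $k\ge1$. Then $\E\varphi_k=k^{1/n-1/p}\E\varphi$ by \eqref{eq_volume}, while $\|\nabla\varphi_k\|_p\ge k^{1-1/p}\|\partial_1\varphi\|_p$. Thus $\|\nabla\varphi_k\|_p/\E\varphi_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
Take non-negative $f_k\in\W$ with $\|f_k\|_p=1$ and $\E^pf_k\to\la$. By Lemma \ref{lem_reverse}, the sequence is bounded in $\W$, and $\frac2d|\xi|\le N_{f_k}(\xi)\le C|\xi|$. By the theorems of Rellich--Kondrachov and Arzel\`a--Ascoli, we may assume that $f_k\to f$ in $L^p$ and that $N_{f_k}$ converges uniformly on $\Sph$ to a norm $N$. The limit $f$ is non-negative, vanishes outside $\Omega$ and has $\|f\|_p=1$. It lies in $\W$ if $p>1$, and in $\BV(\Rn)$ if $p=1$. Lower semicontinuity gives $N_f\le N$, so
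\[
\E f\le a^{-1/p}\left(\frac1{n\omega_n}\int_{\Sph}N(\xi)^{-n}\,d\xi\right)^{-1/n}=\la^{1/p}.
\]
This proves the theorem. Note for later use that equality here forces $N_f=N$:
\begin{equation}\label{eq_strict}
\E^pf=\la\quad\Longrightarrow\quad\|\nabla_\xi f_k\|_p\to\|\nabla_\xi f\|_p\ \text{ for every }\xi.
\end{equation}
\end{proof}

\section{The affine Faber--Krahn inequality}\label{sec_FK}

\subsection{The volume of the centroid body}

The next result is the symmetric case of the centroid inequality of Lutwak, Yang and Zhang \cite{LYZ00}. The proof follows \cite{CG} and ends with the classical Bertrand--Brunn characterization of ellipsoids.

\begin{proposition}\label{prop_centroid}
If $L$ is a body of volume $\omega_n$, then $\vol(\Gamma_pL)\ge\omega_n$, with equality only if $L$ is an ellipsoid.
\end{proposition}

\begin{proof}
Fix a unit vector $e$ and write points as $(z,s)\in e^\perp\times\R$. Let $L_0$ be the Steiner symmetral of $L$ in the direction $e$, and let $c(z)$ be the height of the midpoint of the chord of $L$ over $z$. Thus $L=\{(z,s+c(z)):(z,s)\in L_0\}$. Put $K=\Gamma_pL$ and $K_0=\Gamma_pL_0$. We claim that
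\begin{equation}\label{eq_steiner}
\vol(K)\ge\vol(K_0),\quad\text{with equality only if $c$ is linear.}
\end{equation}

Write $\|\cdot\|$ for the norm of $L^p(L_0,dz\,ds/b)$. Then
\[
h_K(w,t)=\|\langle w,z\rangle+t(s+c(z))\|,\qquad h_{K_0}(w,t)=\|\langle w,z\rangle+ts\|.
\]
Setting $t=0$ shows that $K$ and $K_0$ have the same projection $D$ onto $e^\perp$. For $y\in D$, a point $(y,s)$ lies in $K$ exactly when $\langle w,y\rangle\pm s\le h_K(w,\pm1)$ for all $w$. So the chord of $K$ over $y$ has length
\[
\ell_K(y)=\inf_{w,w'}\bigl[h_K(w,1)+h_K(w',-1)-\langle w+w',y\rangle\bigr],
\]
and likewise for $K_0$. The substitution $s\mapsto-s$ preserves $L_0$, so $h_K(w',-1)=\|\langle w',z\rangle+s-c(z)\|$. With $\bar w=(w+w')/2$, the triangle inequality gives
\[
h_K(w,1)+h_K(w',-1)\ge2\|\langle\bar w,z\rangle+s\|=h_{K_0}(\bar w,1)+h_{K_0}(\bar w,-1).
\]
Hence $\ell_K\ge\ell_{K_0}$ on $D$, and $\vol(K)\ge\vol(K_0)$.

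If the volumes agree, then $\ell_K(0)=\ell_{K_0}(0)$, since both functions are continuous in the interior of $D$. Now $\ell_K(0)=2\min_wh_K(w,1)$ and $\ell_{K_0}(0)\le2h_{K_0}(0,1)$. So there is $w$ with
\[
\|s+c(z)+\langle w,z\rangle\|\le\|s\|.
\]
But $\int_{-\alpha}^\alpha|s+\gamma|^p\,ds>\int_{-\alpha}^\alpha|s|^p\,ds$ whenever $\alpha>0$ and $\gamma\ne0$. Therefore $c(z)=-\langle w,z\rangle$ almost everywhere, and by continuity in the whole interior of the projection of $L$. This proves \eqref{eq_steiner}.

Now consider all bodies of volume $\omega_n$ inside a fixed centered ball containing $L$. This class is compact by Blaschke's theorem and is preserved by Steiner symmetrization. Let $L'$ be any minimizer of the continuous function $\vol(\Gamma_p\,\cdot\,)$ on it. By \eqref{eq_steiner}, the midpoint function of $L'$ is linear in every direction $e$. So for every $e$ there is a linear map, namely $(z,s)\mapsto(z,2c(z)-s)$, which preserves $L'$, reverses $e$ and fixes a hyperplane pointwise. Linear images of $L'$ inherit this property. Choose a linear image $L''$ for which $\int_{L''}\xi\otimes\xi\,d\xi$ is a multiple of the identity. Every linear map $T$ preserving $L''$ then satisfies $TT^{\mathsf T}=I$. Hence $L''$ is invariant under all orthogonal reflections, and is a ball.

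Thus every minimizer is an ellipsoid, and the minimum is $\omega_n$. Both assertions follow.
\end{proof}

\subsection{The level set estimate}

Let $K$ be a body and let $f\in\F$ be non-negative, with essential supremum $m\in(0,\infty]$. Define $R$ and, for $t>0$, the radius $r(t)$ by
\[
\omega_nR^n=\vol(\{f>0\}),\qquad\omega_nr(t)^n=\vol(\{f\ge t\}).
\]
The function $r$ is non-increasing and left-continuous. It tends to $R$ at $0$ and to $0$ at infinity. For all but countably many $t$, the set $\{f>t\}$ also has volume $\omega_nr(t)^n$. Put
\[
q(t)=\frac{P_K(\{f>t\})}{n\omega_nr(t)^{n-1}}\quad(0<t<m),\qquad\Phi(t)=\int_0^tq(s)\,ds.
\]
Let $B_R$ be the centered open ball of radius $R$.

\begin{proposition}\label{prop_levels}
With this notation,
\[
\int h_K(\nabla f)^p\,dx\ge\lc[B_R]\int\Phi(f)^p\,dx.
\]
\end{proposition}

\begin{proof}
\underline{The case $p=1$:} The test functions $\min\{1,k(R-|x|)\}$ show that $\lambda_{1,1}(B_R)\le n/R$. By the layer cake formula and \eqref{pre_coarea},
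\[
\int\Phi(f)\,dx=\int_0^mq(t)\,\omega_nr(t)^n\,dt=\int_0^m\frac{r(t)}n\,P_K(\{f>t\})\,dt\le\frac Rn\int h_K(\nabla f)\,dx.
\]

\underline{The case $p>1$:} On the finite measure space $\{f>0\}$, let $g(f)$ be the conditional expectation of $h_K(\nabla f)$ given $f$. That is, $g\ge0$ is a Borel function such that $\phi(f)g(f)$ and $\phi(f)h_K(\nabla f)$ have the same integral over $\{f>0\}$ for every Borel $\phi\ge0$. By \eqref{pre_coarea2} and Jensen's inequality,
\begin{gather}
\int_{\{f>0\}}\phi(f)\,g(f)\,dx=\int_0^\infty\phi(t)\,P_K(\{f>t\})\,dt,\label{eq_g1}\\
\int_{\{f>0\}}g(f)^p\,dx\le\int h_K(\nabla f)^p\,dx.\label{eq_g2}
\end{gather}

For $0<|x|<R$ let $f^*(x)=\max\{t>0:r(t)\ge|x|\}$. This function is radial and non-increasing, and $|x|\le r(f^*(x))$. It has the same distribution on $B_R$ as $f$ has on $\{f>0\}$. Define the radial function
\[
u(x)=\int_{|x|}^Rg(f^*(se_1))\,ds=\int_{\{|x|<|y|<R\}}\frac{g(f^*(y))}{n\omega_n|y|^{n-1}}\,dy.
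\]
The functions $\min\{u,u(\varepsilon e_1)\}$ belong to $\W[B_R]$, and their gradients are bounded in length by $g(f^*)$. Letting $\varepsilon\to0$, we get by monotone convergence and \eqref{eq_g2}
\begin{equation}\label{eq_test}
\lc[B_R]\int_{B_R}u^p\,dx\le\int_{B_R}g(f^*)^p\,dx\le\int h_K(\nabla f)^p\,dx.
\end{equation}

On the other hand, $f^*(y)<f^*(x)$ implies $|x|<|y|\le r(f^*(y))$. Therefore
\[
u(x)\ge\int_{\{y\in B_R:\,f^*(y)<f^*(x)\}}\frac{g(f^*(y))}{n\omega_n\,r(f^*(y))^{n-1}}\,dy
=\int_0^{f^*(x)}q(t)\,dt=\Phi(f^*(x)),
\]
where we replaced $f^*(y)$ by the equally distributed $f(y)$ and applied \eqref{eq_g1}. So $\int_{B_R}u^p\,dx\ge\int\Phi(f)^p\,dx$, and \eqref{eq_test} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_FK}}

\begin{proof}
\underline{The inequality.} Let $f\in\F$ be non-negative and vanish outside $\Omega$. Use the notation of the previous subsection with $K=G_f$. By \eqref{pre_wulff} and Proposition \ref{prop_centroid},
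\begin{equation}\label{eq_ratio}
q(t)\ge\bigl(\vol(K)/\omega_n\bigr)^{1/n}\ge1\qquad\text{for a.e. }t\in(0,m).
\end{equation}
Hence $\Phi(f)\ge f$. Moreover $B_R\subseteq\Omega^*$ and $\lc[B_R]=R^{-p}\lc[B_1]>0$. So \eqref{eq_frozen} and Proposition \ref{prop_levels} give
\begin{equation}\label{eq_chain}
\E^pf\ge\lc[B_R]\,\|\Phi(f)\|_p^p\ge\lc[\Omega^*]\,\|f\|_p^p.
\end{equation}
Thus $\la\ge\lc[\Omega^*]$. Applying this to $\Omega^*$ itself, and recalling that $\la[\Omega^*]\le\lc[\Omega^*]$, we obtain $\la[\Omega^*]=\lc[\Omega^*]$. Affine invariance now yields \eqref{ineq_FK}, and shows that \eqref{eq_equality} implies equality.

\smallskip
\underline{The level sets in the case of equality.} Suppose that $\la=\lc[\Omega^*]$. Let $f_k$ and $f$ be as in the proof of Theorem \ref{thm_existence}. Since $\E^pf\le\la$ and $\|f\|_p=1$, equality holds throughout \eqref{eq_chain}. This means that $\E^pf=\la$, that $B_R=\Omega^*$, and that $\Phi(f)=f$ almost everywhere. As $q\ge1$, the last condition forces $q=1$ almost everywhere on $(0,m)$.

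So both inequalities in \eqref{eq_ratio} are equalities. By the second and Proposition \ref{prop_centroid}, the body $K$ is an ellipsoid of volume $\omega_n$. By the first and the equality case of \eqref{pre_wulff}, there are levels $t_j\downarrow0$ such that $\{f>t_j\}$ agrees almost everywhere with an open ellipsoid
\[
E_j=x_j+r(t_j)\inte K.
\]
An inclusion between open convex sets that holds up to a null set holds exactly, so $E_j\subseteq E_{j+1}$. This gives $x_i-x_j\in|r(t_i)-r(t_j)|K$. Hence the centers converge to a point $x_0$, and $\bigcup_jE_j$ is the open ellipsoid $E=x_0+R\inte K$.

Up to null sets, $E=\{f>0\}\subseteq\Omega$, and $\vol(E)=\vol(\Omega)$. So $E$ and $\Omega$ differ by a null set. Since $\Omega$ is open, it follows that $\Omega\subseteq\inte\overline E=E$, and that $\overline\Omega=\overline E$. If $\Omega$ is the interior of its closure, then $\Omega=E$ and we are done.

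\smallskip
\underline{The exceptional set.} It remains to show that each $\varphi\in C_0^\infty(E)$ lies in $\W$. Let $C$ be the support of $\varphi$.

Let $p>1$. The compact set $C$ lies in some $E_j$, where $f>t_j$ almost everywhere. Hence $\varphi=\varphi\min\{f/t_j,1\}\in\W$.

Let $p=1$. From \eqref{eq_frozen}, \eqref{pre_coarea} and $q=1$ we get
\[
\int_0^mn\omega_nr(t)^{n-1}\,dt=\E[1]f=\lambda_{1,1}(B_R)\le\frac nR\,\|f\|_1=\int_0^mn\omega_nr(t)^{n-1}\,\frac{r(t)}R\,dt.
\]
So $r=R$ almost everywhere on $(0,m)$, that is, $f=\chi_E/\vol(E)$. The measure $Df$ is then carried by the open set $\Rn\setminus C$. Lower semicontinuity on this set and \eqref{eq_strict} give
\[
\liminf_{k\to\infty}\int_{\Rn\setminus C}|\nabla_\xi f_k|\,dx\ge\|\nabla_\xi f\|_1=\lim_{k\to\infty}\|\nabla_\xi f_k\|_1
\]
for every $\xi$. Thus $\nabla f_k\to0$ in $L^1(C)$, and the functions $\vol(E)\,\varphi f_k\in W^{1,1}_0(\Omega)$ converge to $\varphi$ in $W^{1,1}(\Rn)$. This proves \eqref{eq_equality}.

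Finally, if $p>n$, every element of $\W$ has a continuous representative that vanishes at each point outside $\Omega$. So $C_0^\infty(E)\subseteq\W$ implies $E=\Omega$.
\end{proof}

\begin{remark}
For $p=1$ one may instead take the infimum over all non-zero $f\in\BV(\Rn)$ vanishing almost everywhere outside $\Omega$, as in \cite{LR}. For such $f$, mollification gives \eqref{ineq_direction}, and hence \eqref{ineq_reverse}; also $N_{|f|}\le N_f$. The proof of Theorem \ref{thm_existence} then shows that this infimum is attained. The first two parts of the proof above show that it is at least $\lambda_{1,1}(\Omega^*)$, with equality exactly when $\Omega$ differs from an ellipsoid by a null set.
\end{remark}

\section{Open problems}

We close with two questions that the argument leaves untouched.

\begin{enumerate}
\item Mar\'in Sola \cite{MS} bounds the deficit in \eqref{ineq_FK} from below by a power of the distance from $\Omega$ to the ellipsoids. The exponent is $2$ for $p=2$ and much larger for the other $p>1$. Can quantitative forms of \eqref{eq_steiner} and \eqref{pre_wulff}, inserted in \eqref{eq_chain}, give the exponent $2$ for every $p\ge1$?

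\item The best constant in \eqref{ineq_reverse} was asked for in \cite{HJM}. For which functions is $L_f$ close to the cylinder of Lemma \ref{lem_reverse}, and do they determine that constant?
\end{enumerate}

\end{document}
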